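\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sto}{\stackrel{1}{\to}}
\newcommand{\uto}{\stackrel{u}{\to}}
\newcommand{\god}{\Gamma;\Omega;\Delta}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Not}{\mathrm{Not}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lam}{\mathit{lam}}
\newcommand{\app}{\mathit{app}}
\newcommand{\ex}{\mathit{exp}}

\title{Higher-Order Pattern Complement\\ by Reduction to the First-Order Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

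\begin{abstract}
We give a short proof of the theorem of Momigliano and Pfenning that finite
sets of simple linear patterns in the strict $\lambda$-calculus can be
effectively complemented and intersected. We record in the sort of a term the
exact set of its free variables. A pattern without undetermined arguments is
then just a linear first-order term over a many-sorted signature, and every
pattern is a finite union of such terms. The classical first-order algorithms
therefore apply unchanged. The only fact needed about the strict calculus is
that, on simple terms, its typing judgment says which variables occur.
\end{abstract}

\section{Introduction}

Higher-order patterns \citep{Miller91} describe sets of terms with binders.
To negate a logic program, or to find the missing cases of a definition, one
has to describe the terms that match none of a given set of patterns. Here
binders cause a difficulty. The pattern $\lambda x.\,E$ matches the functions
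that ignore their argument, and ordinary patterns have no way of requiring
that an argument be used.

\citet{MP03} solved this problem with a strict $\lambda$-calculus, in which
each argument of an existential variable is labelled $1$ (used), $0$ (not
used) or $u$ (undetermined). Their main theorem concerns the \emph{simple
linear} patterns of this calculus, read as sets of ground instances:
\begin{enumerate}
\item From a pattern one can compute finitely many patterns that describe its
complement.
\item From two patterns one can compute finitely many patterns that describe
their common instances.
\end{enumerate}
Finite sets of such patterns thus form a boolean algebra.

The original proof designs a higher-order algorithm for each operation and
shows each to be sound and complete. These arguments are conducted on typing
derivations. They rest on lemmas of loosening, exclusivity, tightening and
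irrelevance, a lemma that merges two typings, and two derived $n$-ary
application rules. The most delicate case is the unification of a flexible
pattern with a rigid one, where strict variables have to be distributed among
the arguments.

We show that the theorem is an instance of its first-order predecessor. If no
argument is labelled $u$, all instances of a pattern have the same free
variables. We make this set part of the sort of the pattern. An existential
variable, together with its arguments, now ranges over \emph{all} ground
terms of its sort, as a first-order variable does. No higher-order algorithm
remains to be designed or verified. In particular, the flexible/rigid case
becomes the observation that a variable matches everything. We prove all that
we use, including the first-order case.

Section~\ref{sec:prelim} recalls the first-order algorithms and discusses
earlier work. Section~\ref{sec:simple} defines simple patterns and
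characterizes their typing. Section~\ref{sec:enc} gives the encoding, and the
theorem follows in Section~\ref{sec:algebra}. The next two sections are
supplements, on which the proof does not depend: Section~\ref{sec:dec} decides
whether a pattern has a ground instance, and Section~\ref{sec:orig} recovers
the correctness of the particular algorithms of Momigliano and Pfenning.
Section~\ref{sec:concl} concludes.

\section{Preliminaries and Related Work}
\label{sec:prelim}

Call a many-sorted first-order signature \emph{locally finite} if the
constructors with result sort $s$ form a finite set, computable from $s$.
There may be infinitely many sorts, and the set $G_s$ of ground terms of sort
$s$ may be empty. A term is \emph{linear} if no variable occurs in it twice.
The names of its variables then do not matter, so we write $z$ for each of
them, every occurrence standing for a new variable of the appropriate sort.
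The ground instances of a linear term of sort $s$ are given by
\[
 |z| = G_s, \qquad
 |f(t_1,\ldots,t_n)| = \{f(r_1,\ldots,r_n) \mid r_i\in|t_i| \text{ for all } i\}.
\]
For a set of terms we put $|\cT|=\bigcup_{t\in\cT}|t|$. The following lemma
goes back to \citet{LM87}; the operation $\Not$ is that of \citet{BMPT90}.

\begin{lemma}[First-Order Closure]
\label{le:fo}
Let $\cS,\cT$ be finite sets of linear terms of sort $s$ over a locally finite
signature. One can compute finite sets $\cS\sqcap\cT$ and $\Not(\cT)$ of
linear terms of sort $s$ with $|\cS\sqcap\cT|=|\cS|\cap|\cT|$ and
$|\Not(\cT)|=G_s\setminus|\cT|$.
\end{lemma}

\begin{proof}
For single terms, with $f,g$ constructors of result sort $s$, define
\begin{align*}
 z\sqcap t = t\sqcap z &= \{t\}\\
 f(\vec t\,)\sqcap g(\vec t\,') &= \emptyset \qquad\text{if } f\neq g\\
 f(\vec t\,)\sqcap f(\vec t\,') &=
   \{f(\vec r\,)\mid r_i\in t_i\sqcap t_i' \text{ for all } i\}\\[1ex]
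 \Not(z) &= \emptyset\\
 \Not(f(\vec t\,)) &= \{g(z,\ldots,z)\mid g\neq f\}\\
   &\quad\cup\ \textstyle\bigcup_i
     \{f(z,\ldots,z,r,z,\ldots,z)\mid r\in\Not(t_i)\},
\end{align*}
where $r$ stands in position $i$. Both definitions are correct by induction on
the terms, since a ground term lies in $|f(\vec t\,)|$ exactly when its root
is $f$ and its $i$th argument lies in $|t_i|$ for every $i$. For sets, let
$\cS\sqcap\cT$ be the union of the pairwise intersections, and let
$\Not(\{t_1,\ldots,t_m\})=\{z\}\sqcap\Not(t_1)\sqcap\cdots\sqcap\Not(t_m)$.
\end{proof}

See \citet{NKN25} for a recent account of many-sorted complementation. In the
higher-order setting, \citet{Lugiez95} used constraints on the dependence of
a function on its arguments in order to solve disunification problems.
\citet{MP03} expressed such constraints by types. Theirs is the only proof of
the closure theorem that we know of. \citet{CM17}, who meet the same
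difficulty for nominal terms, refer to that solution and restrict their own
clause heads so as to avoid the problem.

The ingredients of our encoding are not new. Indexing a term by exactly the
variables it uses, and noting at each node which variables go to which
subterm, is the idea of the co-de Bruijn syntax of \citet{McBride18}, which has
a precursor in director strings \citep{KS88}. Treating a property that is
computed bottom-up as a sort is familiar from tree automata and order-sorted
disunification \citep{Comon90}. Our contribution is to observe that, in such
a representation, the theorem of Momigliano and Pfenning becomes
Lemma~\ref{le:fo}.

\section{Strict Types and Simple Terms}
\label{sec:simple}

We recall the setting of \citet{MP03}. For each label $k\in\{1,0,u\}$ the
strict $\lambda$-calculus has a function type $A\stackrel{k}{\to}B$, an
abstraction $\lambda x^k{:}A.\,M$ and an application $M\,N^k$. Its judgment
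$\god\vdash M:A$ has three disjoint contexts, which hold the unrestricted, the
irrelevant and the strict variables. The order of declarations plays no role
in this judgment. Figure~\ref{fig:rules} shows five of the nine typing rules.
The other four assign types to terms of the forms $\lambda x^0{:}A.\,M$,
$\lambda x^1{:}A.\,M$, $M\,N^0$ and $M\,N^u$, none of which occurs in a ground
simple term.

\begin{figure}[ht]
\begin{gather*}
 \frac{c{:}A\in\Sigma}{\Gamma;\Omega;\cdot\vdash c:A}\,\mathtt{Con}
 \qquad
 \frac{}{(\Gamma,x{:}A);\Omega;\cdot\vdash x:A}\,\mathtt{Id}^u
 \qquad
 \frac{}{\Gamma;\Omega;x{:}A\vdash x:A}\,\mathtt{Id}^1
 \\[1ex]
 \frac{(\Gamma,x{:}A);\Omega;\Delta\vdash M:B}
      {\god\vdash\lambda x^u{:}A.\,M:A\uto B}\,{\uto}I
 \\[1ex]
 \frac{(\Gamma,\Delta_2);\Omega;\Delta_1\vdash M_1:A\sto B\qquad
       (\Gamma,\Delta_1);\Omega;\Delta_2\vdash M_2:A}
      {\Gamma;\Omega;(\Delta_1,\Delta_2)\vdash M_1\,M_2^1:B}\,{\sto}E
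\end{gather*}
\caption{The typing rules that apply to ground simple terms}
\label{fig:rules}
\end{figure}

The simple fragment uses the following types, where $a$ is atomic.
\[
 \textit{Positive}\quad P ::= a \mid A\sto P
 \qquad\qquad
 \textit{Negative}\quad A ::= a \mid P\uto A
\]
We fix a finite signature $\Sigma$. Constants and variables have positive
types, and patterns have negative types. For a context
$\Theta=y_1{:}P_1,\ldots,y_m{:}P_m$ we write $\Theta\uto a$ for
$P_1\uto\cdots\uto P_m\uto a$, and $\lambda\Theta.\,M$ for
$\lambda y_1^u{:}P_1\ldots\lambda y_m^u{:}P_m.\,M$. Every negative type has the
form $\Theta\uto a$. Hence a \emph{head} $h$ in a context $\Psi$, that is, a
constant or a variable of $\Psi$, has a type
\begin{equation}
\label{eq:head}
 (\Theta_1\uto a_1)\sto\cdots\sto(\Theta_n\uto a_n)\sto a \qquad (n\geq0).
\end{equation}
We name each variable by its position in the context \citep{deBruijn72}. Then
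$\alpha$-equivalent terms are identical, and the $\Theta_i$ are determined by
$\Psi$ and $h$.

A \emph{labelling} $\Phi=x_1^{k_1}\ldots x_m^{k_m}$ of $\Psi$ lists the
variables of $\Psi$ in order, each with a label $\Phi(x_i)=k_i$. We write
$\Psi^u$ for the labelling that uses only $u$.

\begin{definition}[Simple Patterns]
The \emph{simple patterns} of type $a$ in $\Psi$ are:
\begin{enumerate}
\item the \emph{flexible} patterns $E\,\Phi$, where $\Phi$ is a labelling of
$\Psi$ and $E$ is an existential variable of the matching type;
\item the \emph{rigid} patterns
$h\,(\lambda\Theta_1.\,N_1)^1\ldots(\lambda\Theta_n.\,N_n)^1$, where $h$ is a
head of type~\eqref{eq:head} and each $N_i$ is a simple pattern of type $a_i$
in $\Psi,\Theta_i$.
\end{enumerate}
Those of type $\Theta\uto a$ in $\Psi$ are the terms $\lambda\Theta.\,N$ with
$N$ a simple pattern of type $a$ in $\Psi,\Theta$. A pattern is \emph{linear}
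if no existential variable occurs twice, \emph{ground} if none occurs, and
\emph{determined} if no argument of an existential variable is labelled $u$.
\end{definition}

From now on, \emph{pattern} means simple linear pattern, and \emph{ground term}
means ground simple pattern. The ground terms of a negative type are exactly
its canonical ($\beta$-normal, $\eta$-long) terms; they may contain variables
of $\Psi$. Distinct patterns share no existential variables, and we disregard
the names of these variables.

\begin{definition}[Ground Instances]
\label{def:inst}
Let $E\,\Phi$ have type $a$ in $\Psi$, and let $\Gamma,\Omega,\Delta$ be the
parts of $\Psi$ that $\Phi$ labels $u,0,1$, respectively. Then $\|E\,\Phi\|$ is
the set of ground terms $M$ of type $a$ in $\Psi$ such that $\god\vdash M:a$.
Further,
\begin{align*}
 \|h\,N_1^1\ldots N_n^1\| &=
   \{h\,M_1^1\ldots M_n^1\mid M_i\in\|N_i\|\text{ for all }i\},\\
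 \|\lambda\Theta.\,N\| &= \{\lambda\Theta.\,M\mid M\in\|N\|\}.
\end{align*}
For a set of patterns we put $\|\cN\|=\bigcup_{N\in\cN}\|N\|$.
\end{definition}

The labels were designed to express occurrence, and the tightening and
irrelevance lemmas of \citet{MP03} reflect this. We state it as an equivalence
and prove it directly from the rules.

\begin{lemma}[Occurrence]
\label{le:occ}
Let $M$ be a ground term of type $A$ in $\Psi$, and let $\Gamma,\Omega,\Delta$
partition $\Psi$. Then $\god\vdash M:A$ if and only if
\[
 \dom(\Delta)\subseteq\FV(M) \quad\text{and}\quad
 \dom(\Omega)\cap\FV(M)=\emptyset .
\]
\end{lemma}

\begin{proof}
From left to right, by induction on the derivation, which can use only the
rules of Figure~\ref{fig:rules}. The three axioms satisfy the condition. Rule
${\uto}I$ preserves it because $x$ is in neither $\Omega$ nor $\Delta$. Rule
${\sto}E$ preserves it because $\FV(M_1\,M_2^1)=\FV(M_1)\cup\FV(M_2)$.

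From right to left, by induction on $M$. We include the partial applications
of a head, at the types given by~\eqref{eq:head}.
\begin{description}
\item[Case] $M=c$. Then $\Delta$ is empty and $\mathtt{Con}$ applies.
\item[Case] $M=x$. Either $\Delta$ declares just $x$ and $\mathtt{Id}^1$
applies, or $\Delta$ is empty, $x$ is in $\Gamma$, and $\mathtt{Id}^u$ applies.
\item[Case] $M=\lambda x^u{:}P.\,M'$. The condition holds for $M'$ with $x$
added to $\Gamma$. Use the induction hypothesis and ${\uto}I$.
\item[Case] $M=M_1\,M_2^1$. Let $\Delta_1$ consist of the variables of $\Delta$
that are free in $M_1$, and $\Delta_2$ of the others, which must be free in
$M_2$. The induction hypothesis gives both premises of ${\sto}E$. \qedhere
\end{description}
\end{proof}

Thus $\|E\,\Phi\|$ consists of the ground terms of its type that
\emph{respect} $\Phi$: every variable labelled $1$ is free in them, and no
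variable labelled $0$ is. In particular, leaving a variable out of the
arguments of $E$ has the same effect as labelling it $0$, so nothing is lost
by applying $E$ to the whole context. We shall not need typing derivations
again.

\section{The First-Order Encoding}
\label{sec:enc}

The free variables of a rigid ground term are determined by its head and by
the free variables of the bodies of its arguments. We turn this computation
into a signature.

\begin{definition}[The Signature $\Sigma^\sharp$]
The sorts of $\Sigma^\sharp$ are the triples $(\Psi;a;X)$ with
$X\subseteq\dom(\Psi)$. For each context $\Psi$, each head $h$ in $\Psi$ of
type~\eqref{eq:head}, and each choice of sets
$X_i\subseteq\dom(\Psi,\Theta_i)$, there is a constructor
\[
 h^\Psi_{X_1,\ldots,X_n} :
 (\Psi,\Theta_1;a_1;X_1)\times\cdots\times(\Psi,\Theta_n;a_n;X_n)
 \longrightarrow(\Psi;a;X),
\]
where
\begin{equation}
\label{eq:fv}
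 X=(\{h\}\cup X_1\cup\cdots\cup X_n)\cap\dom(\Psi).
\end{equation}
The \emph{erasure} of a linear term of sort $(\Psi;a;X)$ is the determined
pattern of type $a$ in $\Psi$ given by
\begin{align*}
 e(z) &= Z\,\Phi_X,\\
 e(h^\Psi_{X_1,\ldots,X_n}(t_1,\ldots,t_n)) &=
   h\,(\lambda\Theta_1.\,e(t_1))^1\ldots(\lambda\Theta_n.\,e(t_n))^1 .
\end{align*}
Here $Z$ is a new existential variable, and $\Phi_X$ labels the variables in
$X$ by $1$ and the other variables of $\Psi$ by $0$.
\end{definition}

A result sort leaves finitely many choices for $h$ and for the $X_i$, and we
can list them. So $\Sigma^\sharp$ is locally finite.

\begin{lemma}[Adequacy]
\label{le:adeq}
\mbox{}
\begin{enumerate}
\item Every determined pattern $N$ of type $a$ in $\Psi$ is the erasure of
exactly one linear term with a sort of the form $(\Psi;a;X)$. This term is
computable from $N$, and it is ground exactly when $N$ is.
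\item If $t$ is ground of sort $(\Psi;a;X)$, then $\FV(e(t))=X$.
\item For every linear term $t$ we have $\|e(t)\|=e(|t|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on $N$. The only preimage of $E\,\Phi$ is the variable of sort
$(\Psi;a;X)$ with $X=\{x\mid\Phi(x)=1\}$. If $N$ is rigid with head $h$, the
bodies of its arguments have unique preimages $t_i$. Their sorts fix the sets
$X_i$, so the only preimage of $N$ is
$h^\Psi_{X_1,\ldots,X_n}(t_1,\ldots,t_n)$. Variables correspond to flexible
subpatterns throughout.

(2) By induction on $t$. If $\FV(e(t_i))=X_i$ for all $i$,
then~\eqref{eq:fv} is the set of free variables of
$h\,(\lambda\Theta_1.\,e(t_1))^1\ldots(\lambda\Theta_n.\,e(t_n))^1$.

(3) By induction on $t$.
\begin{description}
\item[Case] $t$ is a variable of sort $s=(\Psi;a;X)$. By Lemma~\ref{le:occ},
$\|Z\,\Phi_X\|$ consists of the ground terms of type $a$ in $\Psi$ whose set of
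free variables is $X$. By (1) and (2) this is $e(G_s)$.
\item[Case] $t=h^\Psi_{X_1,\ldots,X_n}(t_1,\ldots,t_n)$. Both sides consist of
the terms $h\,(\lambda\Theta_1.\,M_1)^1\ldots(\lambda\Theta_n.\,M_n)^1$, with
$M_i\in\|e(t_i)\|$ on the left and $M_i\in e(|t_i|)$ on the right. These
conditions agree by the induction hypothesis. \qedhere
\end{description}
\end{proof}

\begin{example}
\label{ex:lam}
Untyped $\lambda$-terms are represented with the constants
$\lam:(\ex\uto\ex)\sto\ex$ and $\app:\ex\sto\ex\sto\ex$. In examples we omit
the superscript $\Psi$ and all labels other than those in labellings. The sort
$(\cdot\,;\ex;\emptyset)$ has three constructors: $\app_{\emptyset,\emptyset}$,
the constructor $\lam_\emptyset$ for vacuous abstractions, and $\lam_{\{x\}}$
for abstractions that use their variable. The pattern
$\lam\,(\lambda x.\,\app\,(E\,x^0)\,x)$, which matches the $\eta$-redexes, is
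the erasure of $\lam_{\{x\}}(\app_{\emptyset,\{x\}}(z,x))$, where $x$ is a
constructor without arguments.
\end{example}

\section{The Algebra of Patterns}
\label{sec:algebra}

We can now prove the theorem of \citet{MP03}, for both operations and for
finite sets of patterns at once.

\begin{theorem}[Closure under Complement and Intersection]
\label{thm:main}
Let $\cM$ and $\cN$ be finite sets of simple linear patterns of type $A$ in
$\Psi$. One can compute finite sets $\Not(\cN)$ and $\cM\sqcap\cN$ of simple
linear patterns of type $A$ in $\Psi$ such that, for every ground term $M$ of
type $A$ in $\Psi$:
\begin{enumerate}
\item $M\in\|\Not(\cN)\|$ iff $M\notin\|\cN\|$.
\item $M\in\|\cM\sqcap\cN\|$ iff $M\in\|\cM\|$ and $M\in\|\cN\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A=\Theta\uto a$, all patterns and ground terms of type $A$ begin with
$\lambda\Theta$. We remove this prefix, work in $\Psi,\Theta$, and restore the
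prefix at the end. So assume $A=a$.

A variable is either free in a term or not, so Lemma~\ref{le:occ} gives
\[
 \|E\ldots x^u\ldots\|=\|Z\ldots x^0\ldots\|\cup\|Z'\ldots x^1\ldots\|.
\]
The other clauses of Definition~\ref{def:inst} preserve unions in each
argument. We may therefore split a pattern in two at any argument labelled
$u$. After finitely many splittings, all patterns in $\cM$ and $\cN$ are
determined.

For each $X\subseteq\dom(\Psi)$, let $\cM_X$ and $\cN_X$ be the sets, possibly
empty, of linear terms of sort $(\Psi;a;X)$ whose erasures lie in $\cM$ and
$\cN$, respectively. They are finite and computable by Lemma~\ref{le:adeq}(1).
Apply Lemma~\ref{le:fo} in each of these sorts, and put
\[
 \Not(\cN)=\bigcup_X e(\Not(\cN_X)),\qquad
 \cM\sqcap\cN=\bigcup_X e(\cM_X\sqcap\cN_X).
\]
By Lemma~\ref{le:adeq}(1), $e$ is a bijection from the disjoint union of the
sets $G_{(\Psi;a;X)}$ onto the ground terms of type $a$ in $\Psi$. By
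Lemma~\ref{le:adeq}(3), it carries the instances of each linear term onto the
instances of its erasure. Both claims follow, because complements and
intersections in a disjoint union are taken separately in each summand.
\end{proof}

\begin{corollary}[Boolean Algebra]
Identify finite sets of patterns of type $A$ in $\Psi$ when they have the same
ground instances. They then form a boolean algebra under $\cup$, $\sqcap$ and
$\Not$.
\end{corollary}

\begin{proof}
The map $\cN\mapsto\|\cN\|$ embeds them in the power set of the ground terms of
type $A$ in $\Psi$, and it takes the three operations to union, intersection
and complement.
\end{proof}

The least element is $\emptyset$. For $A=\Theta\uto a$ the greatest element is
$\{\lambda\Theta.\,E\,\Psi^u\,\Theta^u\}$. The relative complement of $\cN$ in
$\cM$ is $\cM\sqcap\Not(\cN)$. The proof also shows that the intersection of
two \emph{determined} patterns consists of at most one pattern: multiple
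unifiers arise only from the label $u$.

\begin{example}
In the signature of Example~\ref{ex:lam}, the pattern
$\lam\,(\lambda x.\,E\,x^0)$ is the erasure of $\lam_\emptyset(z)$. Its
complement is found by listing the other two constructors of that sort:
\[
 \{\,\lam\,(\lambda x.\,Z\,x^1),\ \ \app\,Z'\,Z''\,\}.
\]
For an intersection, take $E\,x^1$ and $\app\,(F\,x^u)\,(F'\,x^u)$ in the
context $x{:}\ex$. The first is the variable of sort $(x{:}\ex;\ex;\{x\})$. The
second splits into four determined patterns, and the answer consists of the
three that have this sort, namely $\app\,(Z\,x^j)\,(Z'\,x^k)$ with
$(j,k)=(1,0),(0,1),(1,1)$.
\end{example}

\section{Deciding Unifiability and Equality}
\label{sec:dec}

Theorem~\ref{thm:main} shows that unification is effective and finitary in the
sense proved by \citet{MP03}: a finite set of patterns is computed that covers
exactly the common ground instances. As with their algorithm, a computed
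pattern may have no instances. We can detect this by the usual shrinking
argument for inhabitation of simple types \citep[Chapter~8]{Hindley97}.
Compare also \citet{Lugiez95}, who decides quantified equational formulas over
simply-typed patterns.

The \emph{depth} of a ground term is the length of its longest chain of nested
subterms of atomic type.

\begin{lemma}[Small Instances]
\label{le:small}
Let $E\,\Phi$ have type $a$ in a context $\Psi$ of length $m$. Let $k$ be the
number of types that are subexpressions of $a$ or of a type in $\Sigma$ or
$\Psi$. If $E\,\Phi$ has an instance, it has one of depth at most
$k\,2^{m+k}$.
\end{lemma}

\begin{proof}
Take an instance $M$ with the fewest occurrences of heads.
By~\eqref{eq:head}, all its bound variables and subterms of atomic type have
types among these $k$. To each occurrence $R$ of a subterm of atomic type,
assign the triple formed by its type, the set $\FV(R)\cap\dom(\Psi)$, and the
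set of types of the variables bound above $R$ in $M$.

If the bound on the depth fails, some $R$ properly contains an $R'$ with the
same triple. Each variable bound between $R$ and $R'$ then has the type of a
variable bound above $R$. Substitute the latter for the former in $R'$, and put
the result in place of $R$, renaming bound variables as needed. We obtain a
ground term of type $a$ with fewer heads and with the same free variables as
$M$. By Lemma~\ref{le:occ} it is again an instance, a contradiction.
\end{proof}

\begin{corollary}[Decidability]
For finite sets of patterns of the same type and context, it is decidable
whether $\|\cM\|\cap\|\cN\|=\emptyset$ and whether $\|\cM\|=\|\cN\|$.
\end{corollary}

\begin{proof}
A pattern has an instance exactly when each of its flexible subpatterns has
one. By Lemmas~\ref{le:occ} and~\ref{le:small}, this can be tested by listing
the finitely many ground terms of bounded depth. Apply the test to the members
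of $\cM\sqcap\cN$, $\cM\sqcap\Not(\cN)$ and $\cN\sqcap\Not(\cM)$.
\end{proof}

This provides, for simple patterns, the emptiness test that \citet{MP03} ask
for in their conclusions. We do not address their conjecture on inhabitation
in the full strict calculus.

\section{The Original Algorithms}
\label{sec:orig}

Splitting the labels $u$ can make our output exponentially larger than that of
the algorithms of \citet{MP03}, which retain them. For completeness we check
that the correctness of those algorithms also follows from
Lemma~\ref{le:occ}.

We state their rules as equations. At a type $\Theta\uto a$, let $[\Phi]$
denote $\lambda\Theta.\,Z\,\Phi\,\Theta^u$ with $Z$ new; its instances are the
ground terms of that type which respect $\Phi$. Put $\top=[\Psi^u]$. We omit
the label $1$ on arguments of heads, and apply a head to sets of patterns
elementwise. Both operations commute with the prefix $\lambda\Theta$. At type
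$a$ in $\Psi$, with $g,h$ ranging over heads of result type $a$, they are
\begin{align}
 \Not'(E\,\Phi) &= \{Z\,\Phi_{\neg x}\mid\Phi(x)\neq u\} \label{eq:nf}\\
 \Not'(h\,\vec N) &= \{g\,\top\ldots\top\mid g\neq h\}\cup
   \textstyle\bigcup_i h\,\top\ldots\Not'(N_i)\ldots\top \label{eq:nr}\\
 E\,\Phi\sqcap' E'\,\Phi' &= \{Z\,(\Phi\cap\Phi')\} \label{eq:ff}\\
 h\,\vec N\sqcap' h\,\vec N' &=
   h\,(N_1\sqcap' N_1')\ldots(N_n\sqcap' N_n') \label{eq:rr}\\
 E\,\Phi\sqcap' h\,\vec N &= \textstyle\bigcup_p
   h\,([\Phi^p_1]\sqcap' N_1)\ldots([\Phi^p_n]\sqcap' N_n) \label{eq:fr}
\end{align}
together with the mirror image of~\eqref{eq:fr}. The labelling
$\Phi_{\neg x}$ gives $x$ the label $1-\Phi(x)$ and all other variables $u$.
The labelling $\Phi\cap\Phi'$ has every label $0$ or $1$ that either has, and
$u$ elsewhere. In~\eqref{eq:fr}, $p$ ranges over the maps from
$\{x\neq h\mid\Phi(x)=1\}$ to $\{1,\ldots,n\}$, and $\Phi^p_i(x)$ is $0$ if
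$\Phi(x)=0$, is $1$ if $p(x)=i$, and is $u$ otherwise.

The intersection is instead empty in three cases: if two rigid patterns have
different heads, if a variable is labelled both $0$ and $1$ in~\eqref{eq:ff},
and if $h$ is a variable with $\Phi(h)=0$ in~\eqref{eq:fr}.\footnote{The last
condition is evidently intended, but it is not among the provisos of rule
$\cap\mathtt{FR}^y$ in the arXiv version. Without it, $E\,y^0$ and $y$ would
unify for $y$ of atomic type.}

\begin{theorem}[Correctness of the Original Algorithms]
For patterns $N,N'$ of the same type and context, $\Not'(N)$ and $N\sqcap' N'$
are finite sets of patterns. Their instances form the complement of $\|N\|$
and the set $\|N\|\cap\|N'\|$, respectively.
\end{theorem}

\begin{proof}
By induction on the number of occurrences of heads in the input, which drops
in each recursive call. We remove the prefix $\lambda\Theta$ as before.
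Equations~\eqref{eq:nr} and~\eqref{eq:rr} are justified as in
Lemma~\ref{le:fo}. To respect $\Phi$ is to satisfy a conjunction of conditions
$x\in\FV(M)$ and $x\notin\FV(M)$. Equation~\eqref{eq:nf} negates one such
conjunction, and~\eqref{eq:ff} conjoins two.

For~\eqref{eq:fr}, a ground term $h\,M_1\ldots M_n$ respects $\Phi$ exactly
when $h$ is not labelled $0$, no variable labelled $0$ is free in any $M_i$,
and each variable other than $h$ that is labelled $1$ is free in some $M_i$.
The last two conditions say that, for some $p$, every $M_i$ respects
$\Phi^p_i$. The induction hypothesis now gives the claim.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Once sorts record free variables, simple linear patterns are finite unions of
linear first-order terms, and they inherit complement and intersection from
them. The proof shows where each hypothesis is used. Simplicity makes strict
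typing coincide with occurrence. Linearity makes the instances of a rigid
pattern a product. Finiteness of $\Sigma$ leaves each sort with finitely many
constructors.

We have neither used nor reproved the canonical form theorem of \citet{MP03}.
It is a separate result about the full strict calculus, whereas ground
instances, there as here, are canonical by definition.

\end{document}
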